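# McKean's breakdown criterion holds for the whole b‑family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b>1$. We prove that the solution of $m_t+um_x+bu_xm=0$, $m=u-u_{xx}$, blows up in finite time if and only if a positive value of the initial momentum lies to the left of a negative value. The initial momentum may be any bounded continuous function, so the theorem covers the line, the circle and the equations with linear dispersion. Such a criterion was known only in the integrable cases $b=2$ and $b=3$. For $b\ge2$ we also prove that the breakdown is local: no modification of the momentum outside an interval containing the two values can postpone it beyond a fixed time.

## 1. Introduction

Li, Yu and Zhu [1] study ill‑posedness in Besov spaces within the family
$$m_t+u^km_x+bu^{k-1}u_xm=0,\qquad m=u-u_{xx}.$$
Their work belongs to an extensive local theory for these equations. The basic question beyond that theory is which data give global solutions. We answer it for all the quadratic equations with $b>1$, that is, for the Holm–Staley family [2]
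$$m_t+um_x+bu_xm=0,\qquad u=G*m,\qquad G(x)=\tfrac12e^{-|x|}.\tag{1.1}$$
The integrable members are the Camassa–Holm equation ($b=2$) and the Degasperis–Procesi equation ($b=3$). The relevant condition on $m_0=m(0,\cdot)$ is:
$$\text{there exist } x_1<x_2 \text{ with } m_0(x_1)>0>m_0(x_2).\tag{M}$$

### Previous results

* For $b=2$, McKean [3] proved that (M) is equivalent to breakdown for decaying data. Jiang, Ni and Zhou [4] gave another proof. Luo, Ye and Yin [5] recently treated all data in $H^s(\mathbb R)$, $s>5/2$. Liu, Luo and Yin [6] treated the equation with linear dispersion, including the periodic case.
* For $b=3$, the equivalence was recently proved in $H^s(\mathbb R)$, $s>5/2$, by Luo, Ye and Yin [7].
* Sign criteria are also known for some other integrable equations: $\mu$CH and $\mu$DP (Preston [8]) and the Novikov equation (Liu, Luo and Yin [9]).
* For the other values $b>1$, to my knowledge only sufficient conditions were known. Blow‑up was proved under symmetry, single‑sign‑change or steep‑slope assumptions, mostly for $b\le3$; see [10, 11, 12].

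### Results

A *strong solution* on $[0,T)$ is a function $m$, bounded and continuous on $[0,T']\times\mathbb R$ for every $T'<T$, that satisfies (1.1) along the characteristics of $u=G*m$. Every bounded continuous $m_0$ generates a unique maximal strong solution (Section 2). Let $T^*$ be its lifespan.

**Theorem 1.** *Let $b>1$, and let $m_0$ be bounded and continuous on $\mathbb R$.*

1. *$T^*<\infty$ if and only if (M) holds. In that case $\liminf_{t\uparrow T^*}\inf_xu_x(t,x)=-\infty$.*
2. *If $b\ge2$ and (M) holds, then $T^*$ is bounded by a constant depending only on $b$ and the restriction of $m_0$ to $[x_1,x_2]$.*

There is no assumption on decay, size, symmetry or the number of sign changes. Part 1 is new for every $b\notin\{2,3\}$. To my knowledge, its periodic and dispersive cases are also new for $b=3$, and part 2 is new even for $b=2$.

The theorem applies to data in $B^s_{p,r}$ with $s>2+1/p$, in particular in $H^s$ with $s>5/2$. The solutions of the local theory recalled in [1] are then strong solutions. By the standard continuation criterion they persist as long as $\|u\|_{W^{1,\infty}}$ stays bounded, so their lifespan is $T^*$.

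**Corollary 2.** *Let $b>1$ and $u_0\in C_b^2(\mathbb R)$.*

* *(a) A periodic solution is global if and only if $m_0$ does not change sign.*
* *(b) For constants $\lambda,\Gamma$, the solution of $m_t+(u+\Gamma)m_x+bu_x(m+\lambda)=0$ blows up if and only if $m_0+\lambda$ satisfies (M).*
* *(c) If $u_0'(x)<-|u_0(x)|$ at one point, the solution blows up.*
* *(d) Every nonzero compactly supported $u_0$ leads to blow‑up.*

Statement (c) was proved for $b=2$ by Brandolese [13] and for $b=3$ in [7].

### Method

We use neither integrability nor a conserved energy. The vector fields $\partial_x$ and $e^{\pm x}\partial_x$ generate the Möbius transformations of $e^x$, so momentum outside an interval acts on that interval only by Möbius maps. Section 3 introduces quantities adapted to this fact. It shows that one of them cannot stay bounded below forever on an interval of negative momentum.

For $b\ge2$, Section 4 propagates such a lower bound from positive momentum into negative momentum. Sections 5 and 6 treat $3/2\le b<2$ and $1<b<3/2$ with two monotonicity formulas. The first generalizes McKean's weighted identities [3]. Arguing with the eventual signs of such quantities is also the strategy of [5, 7].

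Throughout,
$$\kappa=b-1,\qquad \nu=2/\kappa,\qquad \omega(r)=\sinh^{2\kappa}(r/2)\quad(r\ge0).$$
We write $u_\pm=u\pm u_x$, so that
$$u_-(x)=\int_{-\infty}^xe^{y-x}m(y)\,dy,\qquad u_+(x)=\int_x^\infty e^{x-y}m(y)\,dy.\tag{1.2}$$
*Reflection* means the symmetry $u(t,x)\mapsto-u(t,-x)$. It preserves both (1.1) and (M).

## 2. Local and global existence

Let $q_t=u(t,q)$, $q(0,\xi)=\xi$, and $\rho=q_\xi$. We call $\xi$ a label. Along characteristics, (1.1) says
$$m(t,q)\,\rho^b=m_0.\tag{2.1}$$
Thus the sign of $m$ is transported, and $m\,dx=m_0\rho^{-\kappa}d\xi$. The function $w=\log\rho$ satisfies $w(0)=0$ and $w_t=u_x(t,q)$, that is,
$$w_t(\xi)=\frac12\int\operatorname{sgn}(\eta-\xi)\exp\Big(-\Big|\int_\xi^\eta e^w\Big|\Big)m_0(\eta)e^{-\kappa w(\eta)}\,d\eta .$$
The right side is bounded and Lipschitz on bounded subsets of $C_b(\mathbb R)$. So this equation has a unique maximal solution, which continues as long as it stays bounded.

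Conversely, given this $w$, let $U$ be the same integral without the sign factor, and put $q=\xi+\int_0^tU$. Then $U_\xi=e^ww_t$, so $q_\xi=e^w$, and (2.1) defines a strong solution. This proves existence and uniqueness. Since $u_{xx}=u-m$ is continuous, $q$ is $C^2$ in $\xi$.

Suppose that $T^*<\infty$ and that $u_x$ is bounded below on $[0,T^*)\times\mathbb R$. Then $m$ is bounded by (2.1). Hence so are $u_x$ and $w$, a contradiction. This proves the second sentence of part 1.

Global existence when (M) fails is classical for decaying data [10, 14]. Here is a proof without decay.

**Proposition 3.** *If (M) fails, then $T^*=\infty$.*

*Proof.* There is $x_0\in[-\infty,\infty]$ such that $m\le0$ to the left of $x_*=q(t,x_0)$ and $m\ge0$ to its right. Put $H=u^2-u_x^2=u_-u_+$. Then $H_x=2u_xm$. If $x_0$ is finite, (1.2) gives $H(x_*)\le0$. With $g=G*|m|$ we have $|u|\le g$ and $|H|\le g^2$.

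For $\Lambda\ge2$ and $y\in\mathbb R$, let $\phi(x)=e^{-|x-y|/\Lambda}$. Then $|\phi'|\le\phi/\Lambda$ and $G*\phi\le2\phi$. By (2.1) and integration by parts,
$$\begin{aligned}
\frac d{dt}\int\phi|m|&=\int(\phi'u-\kappa\phi u_x)|m|\\
&=\int\phi'\Big(u|m|+\frac\kappa2\operatorname{sgn}(x-x_*)H\Big)+\kappa(\phi H)(x_*)
\le\frac{b\|g\|_\infty}{\Lambda}\int\phi|m|.
\end{aligned}$$
The point term is absent if $x_0=\pm\infty$. Since $g(y)\le\frac12\int\phi|m|$, we obtain
$$\|g(t)\|_\infty\le\Lambda\|m_0\|_\infty\exp\Big(\frac b\Lambda\int_0^t\|g\|_\infty\Big)\qquad\text{for every }\Lambda\ge2 .$$
For each $t$ choose $\Lambda=2+b\int_0^t\|g\|_\infty$. This gives
$$\|g(t)\|_\infty\le e\|m_0\|_\infty\Big(2+b\int_0^t\|g\|_\infty\Big).$$
By Gronwall's lemma, $|u_x|\le g$ is bounded on bounded time intervals. ∎

It remains to prove that (M) forces blow‑up.

## 3. Lagrangian identities and two lemmas

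Along each characteristic define
$$\sigma(t,\xi)=\int_0^t\rho^{-\kappa}\,dt',\qquad R(t,\xi)=\int_0^tu(t',q)\,\rho\,dt'.$$
For functions along a fixed characteristic, $\int f\,dg$ means $\int_0^tf\,g_t\,dt'$.

Since $\partial_t\partial_\xi\log\rho=(u-m)(t,q)\,\rho=R_t-m_0\sigma_t$, we have
$$\rho_\xi=\rho(R-m_0\sigma).\tag{3.1}$$
It follows that $\sigma_{t\xi}=-\kappa(R-m_0\sigma)\sigma_t$ and $R_{t\xi}=\rho\rho_t+(R-m_0\sigma)R_t$. Integrating in time,
$$\sigma_\xi=\frac\kappa2m_0\sigma^2-\kappa\int R\,d\sigma,\qquad
R_\xi=\frac{R^2+\rho^2-1}2-m_0\int\sigma\,dR.\tag{3.2}$$

For labels $\eta\ne\xi$, let $L=q(t,\eta)-q(t,\xi)$, and let $\mathcal I$ be the interval between these two positions. Define
$$\zeta(t;\xi,\eta)=R(t,\xi)+\rho(t,\xi)\coth\frac L2,\qquad
p(t;\xi,\eta)=\int_{\mathcal I}\frac{\sinh|y-q(t,\eta)|}{\sinh|L|}\,m(t,y)\,dy.$$
Differentiation gives
$$\zeta_t=\frac{\rho}{2\sinh^2(L/2)}\Big[u(q(\xi))\cosh L+u_x(q(\xi))\sinh L-u(q(\eta))\Big].$$
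By variation of constants for $u-u_{xx}=m$, the bracket equals $p\sinh|L|$. Therefore
$$\zeta_t=|\zeta-R|\,p.\tag{3.3}$$

For $\eta_-<\xi<\eta_+$, write $\zeta_\pm$ and $p_\pm$ for the corresponding quantities, and put $h=\zeta_+-\zeta_-$. Then
$$\zeta_-<R<\zeta_+,\qquad h\ge2\rho,\qquad h_t=(\zeta_+-R)p_+-(R-\zeta_-)p_-.\tag{3.4}$$

In the next two lemmas $J$ is a compact interval of positive length and $0<T<T^*$.

**Lemma 4.** *If $|m_0|\ge\mu>0$ on $J$, then*
$$T\le C\Big(1+\int_J|m_0|\,\sigma(T,\xi)\,d\xi\Big)^b,\qquad C=C(b,\mu,|J|).$$

*Proof.* Let $N$ be the least integer not smaller than the integral. Divide $J$ into $N$ equal intervals. One of them, $J'=[\eta_-,\eta_+]$, satisfies $\int_{J'}|m_0|\sigma(T)\le1$.

Take $\xi$ in the middle third of $J'$. Then $h(0)\le CN$. By (3.4),
$$|h_t/h|\le\max|p_\pm|\le\int_{J'}|m_0|\sigma_t .$$
So $\rho(t,\xi)\le CN$ for $t\le T$, and $\sigma(T,\xi)\ge T(CN)^{-\kappa}$. Integrating over the middle third gives $1\ge\mu\frac{|J|}{3N}T(CN)^{-\kappa}$. ∎

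**Lemma 5.** *Suppose that $m_0<0$ on $J$ and $R+\rho\ge-K$ on $[0,T]\times J$. Then $T$ is bounded by a constant depending only on $b$, $K$ and $m_0|_J$.*

*Proof.* Write $J=[\xi_0,\xi_1]$, $\mu=\min_J|m_0|$ and $Z=R+\rho$. By (3.3), $\zeta(t;\xi,\xi_1)$ is nonincreasing in $t$. Hence
$$Z\le\zeta(t;\xi,\xi_1)\le\coth\frac{\xi_1-\xi}2 .$$
After enlarging $K$, we have $K\ge1$ and $|Z|\le K$ on the left half of $J$, for all $t\le T$.

Work on this half, at time $T$. Put $\Delta=K-\sigma^{-1}\int R\,d\sigma\ge0$. Equations (3.1) and (3.2) give
$$(\log\sigma)_\xi\le-\frac\kappa2|m_0|\sigma+\kappa\Delta,$$
$$Z_\xi=\frac{Z^2-1}2+|m_0|\sigma(Z-K+\Delta)\ge-\frac12+|m_0|\sigma(\Delta-2K).$$
Let $\varepsilon=\kappa/(8K)$ and $f=\log\sigma-\varepsilon Z$. Then $|f-\log\sigma|\le\kappa/8$ and
$$f_\xi\le-\frac\kappa4|m_0|\sigma+\frac\varepsilon2+(\kappa-\varepsilon|m_0|\sigma)\Delta .$$
Where $\mu\sigma\ge8K$, the right side is at most $-\kappa\mu\sigma/8$. So there are constants $f_0$ and $c>0$, depending only on $b,K,\mu$, such that $(e^{-f})_\xi\ge c$ wherever $f\ge f_0$.

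If $f(\xi)>f_0$, then $f>f_0$ on $[\xi_0,\xi]$, because $f$ cannot cross the level $f_0$ upwards. In that case $e^{-f(\xi)}\ge c(\xi-\xi_0)$. Thus $\sigma(T,\cdot)$ is bounded on the second quarter of $J$, independently of $T$. Apply Lemma 4 to that quarter. ∎

## 4. Blow‑up for $b\ge2$

Here $0<\nu\le2$. We regard (3.1)–(3.2) as an evolution in $\xi$ of the whole history of a characteristic, and find an inequality that this evolution preserves.

For $\xi>x_1$ define
$$\chi(\xi)=\coth\frac{\xi-x_1}2,\qquad
\vartheta(\xi)=\frac{\kappa}{2\,\omega(\xi-x_1)}\int_{x_1}^\xi\omega(\eta-x_1)m_0(\eta)\,d\eta .$$
They satisfy $\chi'=(1-\chi^2)/2$ and $\vartheta'=\frac\kappa2m_0-\kappa\chi\vartheta$.

**Proposition 6.** *Let $b\ge2$, and suppose $\vartheta>0$ on $(x_1,x_3]$. Then $R-\rho\ge-\chi$ on $[0,T^*)\times(x_1,x_3]$.*

*Proof.* Put $P=R+\chi$ and $s=1+\vartheta\sigma$. The function $s$ increases in time from $1$. Introduce
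$$F=\frac1s\int P\,ds,\qquad W=\frac{\nu}{s^\nu}\int s^{\nu-1}P\,ds,\qquad X=P-W.$$
At $t=0$ we have $F=W=0$ and $X=\chi$. Along a characteristic,
$$dF=(P-F)\frac{ds}s,\qquad dW=\nu X\frac{ds}s,\qquad d(s^\nu X)=s^\nu dP.\tag{4.1}$$
We will prove that
$$E:=s^\nu(X-\rho)=\chi+\int s^\nu dP-s^\nu\rho\ \ge0 .$$
This suffices. It gives $X\ge\rho>0$, hence $W\ge0$ by (4.1), hence $P\ge\rho$.

*Step 1: an identity for $E_\xi$.* By (3.2), $s_\xi=\frac\kappa2m_0\sigma s-\kappa sF$. Combining this with (3.1), the terms containing $m_0$ cancel:
$$(s^\nu\rho)_\xi=s^\nu\rho\,(P-\chi-2F).$$
Since $dP=\rho\,u(t,q)\,dt$ and $\partial_\xi[u(t,q)]=\rho_t$, it follows that
$$E_\xi+\chi E=\frac{1+\chi^2}2+\int s^\nu\big[(P-2F)\,dP+\rho\,d\rho\big]-s^\nu\rho(P-2F).\tag{4.2}$$

Let $B=s^\nu\big[\frac12X^2+(W-2F)X+\frac12\rho^2\big]$. Then $B(0)=(1+\chi^2)/2$, and (4.1) gives
$$dB=s^\nu\big[(P-2F)\,dP+\rho\,d\rho\big]-s^{\nu-1}\Big[\Big(2-\frac\nu2\Big)X^2+2X(W-F)-\frac\nu2\rho^2\Big]ds .$$
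Also
$$B-s^\nu\rho(P-2F)=\Big(W-2F+\frac{X-\rho}2\Big)E.$$
So (4.2) becomes
$$E_\xi=\Big(W-2F-\chi+\frac{X-\rho}2\Big)E+\frac\nu2\int s^{\nu-1}(X^2-\rho^2)\,ds+Q,\tag{4.3}$$
where
$$Q=\int s^{\nu-1}\big[(2-\nu)X^2+2X(W-F)\big]ds .$$

*Step 2: $Q\ge0$.* Put $I=\int X\,ds$. By (4.1), $s(W-F)=(\nu-1)I$. Hence $Q=(2-\nu)Q_1+(\nu-1)Q_2$, where
$$Q_1=\int s^{\nu-1}X^2ds,\qquad
Q_2=2\int s^{\nu-2}XI\,ds=s^{\nu-2}I^2+(2-\nu)\int s^{\nu-3}I^2ds\ge0 .$$
This settles the case $1\le\nu\le2$. If $\nu<1$, the Cauchy–Schwarz inequality gives
$$Q_2^2\le4Q_1\int s^{\nu-3}I^2ds\le\frac{4Q_1Q_2}{2-\nu}.$$
Therefore
$$Q\ge\Big(2-\nu-\frac{4(1-\nu)}{2-\nu}\Big)Q_1=\frac{\nu^2}{2-\nu}Q_1\ge0 .$$

*Step 3: propagation.* Fix $T<T^*$. As $\xi\downarrow x_1$, we have $\chi\to\infty$, while $\int s^\nu dP$ and $s^\nu\rho$ stay bounded for $t\le T$. So $E>0$ on $[0,T]\times(x_1,\xi_0]$ for some $\xi_0\in(x_1,x_3)$.

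Let $n(\xi)=\max_{t\le T}\max\{-E(t,\xi),0\}$. Note that
$$X^2-\rho^2\ge2\rho(X-\rho)=2\rho s^{-\nu}E.$$
All coefficients in (4.3) are bounded on $[0,T]\times[\xi_0,x_3]$. Hence $E_\xi\ge-Cn(\xi)$ at every point of this rectangle where $E<0$. Integrating in $\xi$ and maximizing over $t$ gives $n(\xi)\le C\int_{\xi_0}^\xi n$. Thus $n\equiv0$. ∎

**Proof of Theorem 1 for $b\ge2$.** Assume (M), and let
$$z=\inf\{\xi>x_1:m_0(\xi)<0\}\in(x_1,x_2).$$
Since $m_0\ge0$ on $[x_1,z]$ and $m_0(x_1)>0$, we have $\vartheta>0$ on $(x_1,z]$. By continuity, $\vartheta>0$ on $(x_1,x_3]$ for some $x_3\in(z,x_2)$.

By the definition of $z$, there is a compact interval $J\subset(z,x_3)$ of positive length on which $m_0<0$. Proposition 6 gives $R+\rho\ge-\chi(z)$ on $[0,T^*)\times J$. Lemma 5 now bounds $T^*$. Every choice made depends only on $b$ and $m_0|_{[x_1,x_2]}$, so part 2 follows as well. ∎

## 5. Blow‑up for $3/2\le b<2$

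Here $\frac12\le\kappa<1$. Assume (M), and suppose that $T^*=\infty$. With $q=q(t,\xi)$, define
$$\mathcal A(t,\xi)=\int_{-\infty}^qe^{\kappa y}m\,dy,\qquad \mathcal B(t,\xi)=\int_q^\infty e^{-\kappa y}m\,dy .$$
By (2.1),
$$\mathcal A_t=\kappa\int_{-\infty}^qe^{\kappa y}u_-m\,dy,\qquad \mathcal B_t=-\kappa\int_q^\infty e^{-\kappa y}u_+m\,dy .$$
Substitute $m=u_-+\partial_xu_-=u_+-\partial_xu_+$ and integrate by parts:
$$\mathcal A_t=\frac\kappa2e^{\kappa q}D_-,\qquad \mathcal B_t=-\frac\kappa2e^{-\kappa q}D_+,\tag{5.1}$$
where
$$D_\pm=u_\pm(q)^2+(2-\kappa)\int_0^\infty e^{-\kappa r}u_\pm(q\pm r)^2\,dr .$$

The same substitution gives
$$e^{-\kappa q}\mathcal A-u_-(q)=(1-\kappa)\int_0^\infty e^{-\kappa r}u_-(q-r)\,dr,$$
and similarly for $\mathcal B$. Since $\kappa(2-\kappa)\ge3(1-\kappa)^2$, the Cauchy–Schwarz inequality yields
$$D_-\ge u_-^2+3(e^{-\kappa q}\mathcal A-u_-)^2,\qquad D_+\ge u_+^2+3(e^{\kappa q}\mathcal B-u_+)^2,\tag{5.2}$$
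with $u_\pm$ evaluated at $q$. In particular,
$$\mathcal A_t\ge\frac{3\kappa}8e^{-\kappa q}\mathcal A^2,\qquad \mathcal B_t\le-\frac{3\kappa}8e^{\kappa q}\mathcal B^2.\tag{5.3}$$

**Lemma 7.** *If $m_0<0$ on $J=[\xi_1,\xi_2]$, where $\xi_1<\xi_2$, then $\mathcal B(t,\xi)<0$ for some $t\ge0$ and $\xi\in J$.*

*Proof.* Suppose $\mathcal B\ge0$ on $[0,\infty)\times J$. There $D_+>0$, because $m(t,q)\ne0$. So $\mathcal B$ is strictly decreasing in time, and hence strictly positive.

*Case 1: $\mathcal A(t_0,\cdot)$ is positive somewhere in $J$, for some $t_0$.* By continuity and (5.3), $\mathcal A>0$ on $[t_0,\infty)\times J'$ for a compact subinterval $J'$ of positive length. On this set define
$$\alpha=(e^{-\kappa q}\mathcal A)^{1/2},\qquad\beta=(e^{\kappa q}\mathcal B)^{1/2},\qquad S=\alpha+\beta,\qquad g=\frac{\beta-\alpha}S\in(-1,1).$$
Define $X$ and $Y$ by $u_-=\alpha^2+\alpha X$ and $u_+=\beta^2+\beta Y$. Then
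$$u-gu_x=\frac{\beta u_-+\alpha u_+}S=\frac{\alpha\beta}S(S+X+Y).$$
By (5.1) and (5.2),
$$-g_t=\frac{\kappa\alpha\beta}{2S^2}\Big(\frac{D_-}{\alpha^2}-2u_-+\frac{D_+}{\beta^2}-2u_+\Big)
\ge\frac{\kappa\alpha\beta}{2S^2}\big(4X^2+4Y^2-\alpha^2-\beta^2\big).$$
Now use $\alpha^2+\beta^2\le S^2$, the inequality $SX+2\kappa X^2\ge-S^2/(8\kappa)$, and the same inequality for $Y$. We get
$$\partial_t(R-\rho g)=\rho\,(u-gu_x-g_t)\ge\rho\alpha\beta\Big(1-\frac1{4\kappa}-\frac\kappa2\Big)\ge0 .$$
So $R+\rho\ge R-\rho g$ is bounded below on $[t_0,\infty)\times J'$. By compactness, $R+\rho$ is also bounded below on $[0,t_0]\times J'$. This contradicts Lemma 5.

*Case 2: $\mathcal A\le0$ on $[0,\infty)\times J$.* Integrating (5.3) at the label $\xi_2$ gives
$$|\mathcal A|\,\mathcal B\le C\Big(\int_0^te^{-\kappa q}\,dt'\int_0^te^{\kappa q}\,dt'\Big)^{-1}\le Ct^{-2}.$$
The signs of $\mathcal A$ and $\mathcal B$ at $\xi_1$ give
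$$\int_{q(t,J)}e^{\kappa y}|m|\le|\mathcal A(t,\xi_2)|,\qquad\int_{q(t,J)}e^{-\kappa y}|m|\le\mathcal B(t,\xi_2).$$
By the Cauchy–Schwarz inequality, $\int_J|m_0|\sigma_t=\int_{q(t,J)}|m|\le C/t$. Thus $\int_J|m_0|\sigma=O(\log t)$, which contradicts Lemma 4. ∎

Apply Lemma 7 near $x_2$, and its reflection near $x_1$. Since $\mathcal A$ and $\mathcal B$ are monotone in time, there are labels $\xi<\eta$ with $\mathcal A(t,\xi)>0>\mathcal B(t,\eta)$ for all large $t$. Integrating (5.3) then gives
$$\int^\infty\big(e^{-\kappa q(t,\xi)}+e^{\kappa q(t,\eta)}\big)\,dt<\infty .$$
But $q(t,\xi)<q(t,\eta)$, so the integrand is at least $2$. This contradiction proves Theorem 1 for $3/2\le b<2$. ∎

## 6. Blow‑up for $1<b<3/2$

Here $0<\kappa<\frac12$. Assume (M), and suppose that $T^*=\infty$.

Let $z$ maximize $\xi\mapsto\int_{x_1}^\xi m_0$ on $[x_1,x_2]$. By (M), $z$ is an interior point, so $m_0(z)=0$. In this section $\rho,\sigma,R$ are evaluated at $z$, and we write $\zeta(t,\eta)=\zeta(t;z,\eta)$ and $p(t,\eta)=p(t;z,\eta)$. We will show that $\sigma$ becomes infinite in finite time.

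For $x_1\le\eta<z$, put $L=q(t,z)-q(t,\eta)$ and
$$A(t,\eta)=\frac{\rho^\kappa}{\omega(L)}\int_0^L\omega(r)\,m(t,q(t,\eta)+r)\,dr,\qquad\Pi(t,\eta)=\int_0^tp(t',\eta)\,dt'.$$
Initially,
$$A_0(\eta):=A(0,\eta)=\frac1{\omega(z-\eta)}\int_\eta^z\omega'(\xi-\eta)\Big(\int_\xi^zm_0\Big)d\xi\ge0 .$$
The inequality is strict unless $m_0\equiv0$ on $[\eta,z]$.

**Lemma 8.** *For $t>0$,*
$$A\ \ge\ A_0e^{-\kappa\Pi}+\frac\nu\sigma\big(1-e^{-\kappa\Pi/2}\big)^2\ \ge\ \frac{\nu A_0}{\nu+A_0\sigma}.$$

*Proof.* At a fixed time, view $u$ and $m$ as functions of $r\in[0,L]$. Put
$$\mathcal Tu(r)=\coth(r/2)\,(u(r)-u(0))-u'(r).$$
Differentiating $A$ in Lagrangian variables gives
$$A_t=\frac{\kappa\rho^\kappa}{\omega(L)}\int_0^L\omega\,m\,\big(\mathcal Tu(r)-\mathcal Tu(L)\big)\,dr .$$
Since $\mathcal Te^{\pm r}=\pm1$, we may replace $u$ here by the solution $v$ of $v-v''=m$ with $v(0)=v(L)=0$. Testing this equation against $\sinh r$ gives $v'(L)=-p$. Thus
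$$A_t=\frac{\rho^\kappa}{\omega(L)}\int_0^L(\omega'v-\kappa\omega v')(v-v'')\,dr-\kappa pA .$$

Integrate by parts. The boundary terms at $0$ are $O(r^{2\kappa})$ and vanish. The integral equals $\frac\kappa2\omega(L)p^2+\mathcal Q$, where
$$\mathcal Q=\int_0^L\Big[\Big(1-\frac\kappa2\Big)\omega'v'^2+\Big(\Big(1+\frac\kappa2\Big)\omega'-\frac{\omega'''}2\Big)v^2\Big]dr .$$

With $\psi=\sinh^{-2}(r/2)$, direct calculation gives
$$\omega'''=\Big[\kappa^2+\frac12(1-\kappa)(1-2\kappa)\psi\Big]\omega'.$$
Expanding $\int\omega'\big(v'-\frac{1-\kappa}2\coth(r/2)\,v\big)^2\ge0$ gives the Hardy inequality
$$\int_0^L\omega'v'^2\ge\frac14\int_0^L\omega'\big[(1-\kappa)^2\psi-(1-\kappa^2)\big]v^2 .$$
Consequently
$$\mathcal Q\ge\int_0^L\omega'v^2\Big[\frac{\kappa(1-\kappa^2)}8\psi+\frac34\Big]dr\ge0 .$$

We have proved $A_t\ge\frac\kappa2\rho^\kappa p^2-\kappa pA$. Equivalently,
$$\partial_t(e^{\kappa\Pi}A)\ge\nu\,(\partial_te^{\kappa\Pi/2})^2/\sigma_t .$$
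Integration in time and the Cauchy–Schwarz inequality give the first inequality of the lemma. Minimizing over the value of $e^{-\kappa\Pi/2}$ gives the second. ∎

Next we write $p$ as an average of the quantities $A$. This step uses $\kappa<\frac12$.

**Lemma 9.** *For each $L>0$ there is a probability measure $\pi_L$ on $(0,L)$ such that*
$$p(t,\eta)=\sigma_t\int A(t,\eta_\ell)\,d\pi_L(\ell),\tag{6.1}$$
*where $\eta_\ell$ is defined by $q(t,\eta_\ell)=q(t,z)-\ell$. For $K>1$, put*
$$\Omega_{K,L}=\{\ell\in(0,L):\coth(\ell/2)\le K\coth(L/2)\},\qquad\varpi(K)=\inf_{L>0}\pi_L(\Omega_{K,L}).$$
*Then $\varpi(K)>0$, and $\varpi(K)\to1$ as $K\to\infty$.*

*Proof.* In this proof $*$ denotes convolution on $(0,\infty)$. The Laplace transforms of $\omega$ and $1/\omega$ are the beta integrals
$$4^{-\kappa}\frac{\Gamma(1+2\kappa)\Gamma(\lambda-\kappa)}{\Gamma(\lambda+\kappa+1)}\qquad\text{and}\qquad
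4^{\kappa}\frac{\Gamma(1-2\kappa)\Gamma(\lambda+\kappa)}{\Gamma(\lambda-\kappa+1)}.$$
Their product is $\gamma/(\lambda^2-\kappa^2)$, where $\gamma=\Gamma(1+2\kappa)\Gamma(1-2\kappa)$. Hence the positive function
$$j=\gamma^{-1}\big[1/\omega+(1-\kappa^2)\sinh*(1/\omega)\big]$$
satisfies $j*\omega=\sinh$. Set
$$d\pi_L=\frac{j(L-\ell)\,\omega(\ell)}{\sinh L}\,d\ell .$$
This is a probability measure, and (6.1) follows from Fubini's theorem.

Since $\omega'=\kappa\coth(\ell/2)\,\omega$ and $j*\omega'=\cosh$, we have
$$\int\coth(\ell/2)\,d\pi_L=\kappa^{-1}\coth L\le\kappa^{-1}\coth(L/2).$$
Markov's inequality gives $\varpi(K)\ge1-1/(\kappa K)$.

For positivity, define $\ell_K$ by $\coth(\ell_K/2)=K$.

* Suppose $L\le\ell_K+2$. By concavity of $\tanh$, $\Omega_{K,L}$ contains $[L/K,L)$. There the density of $\pi_L$ is at least $c_K/L$, because $j\ge1/(\gamma\omega)$.
* Suppose $L>\ell_K+2$. Then $\Omega_{K,L}$ contains $[\ell_K,\ell_K+1]$. There the density is at least $c_K$, because $j(r)\ge ce^r$ for $r\ge1$. ∎

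**Conclusion of the proof.** Lemmas 8 and 9 show that $p(t,\eta)\ge0$ for $\eta\in[x_1,z)$. By reflection, $p(t,\eta)\le0$ for $\eta\in(z,x_2]$.

Use (3.3) and (3.4) with $\eta_-=x_1$ and $\eta_+=x_2$. Then $\zeta_-$ is nondecreasing, $\zeta_+$ is nonincreasing, and
$$h_t\le-h\min\{p_-,-p_+\}.\tag{6.2}$$
In particular $2\rho\le h\le h(0)$, so $\sigma\to\infty$.

*Claim.* There is $d>0$ with the following property. If $t_1\ge0$, $K>1$ and
$$\tau:=\frac{Kh(t_1)}{h(t_1)+d}<1,$$
then
$$\liminf_{t\to\infty}\frac\sigma{\sigma_t}\min\{p_-,-p_+\}\ge\nu\,\varpi(K)\,(1-\tau^{\kappa/2})^2.\tag{6.3}$$

By reflection it suffices to treat $p_-$; we then take the smaller of the two values of $d$.

Let $z_-\in(x_1,z]$ be the least label with $m_0\equiv0$ on $[z_-,z]$. If $z_-<z$, then $\zeta(t,z_-)$ is constant in time by (3.3), and we fix $0<d<\zeta_-(0)-\zeta(0,z_-)$. If $z_-=z$, we take $d=1$.

The function $\zeta(t_1,\cdot)$ is continuous and decreasing on $[x_1,z)$, and tends to $-\infty$ at $z$. So in both cases there is $\eta_1\in(x_1,z_-)$ with
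$$\zeta(t_1,\eta)\le\zeta_-(t_1)-d\qquad\text{for }\eta_1\le\eta<z .$$

For $t>t_1$, apply (6.1) at the label $x_1$. Consider the labels $\eta=\eta_\ell$ with $\ell\in\Omega_{K,L}$. These are the labels satisfying
$$R(t)-\zeta(t,\eta)\le K\big(R(t)-\zeta_-(t)\big).\tag{6.4}$$

On $[x_1,\eta_1]$ the function $A_0$ has a positive minimum. So Lemma 8 gives $\sigma A\ge\nu-o(1)$ as $t\to\infty$, uniformly for $\eta\le\eta_1$.

For $\eta>\eta_1$, let $D(t')=\zeta_+(t_1)-\zeta(t',\eta)$. Then $D(t_1)\ge h(t_1)+d$. For $t'\ge t_1$ we have $R(t')\le\zeta_+(t_1)$, so (3.3) gives $D'\ge-pD$. On the other hand, (6.4) gives
$$D(t)\le K\big(\zeta_+(t_1)-\zeta_-(t)\big)\le Kh(t_1).$$
Hence $e^{-\Pi(t,\eta)}\le\tau$, and Lemma 8 gives $\sigma A\ge\nu(1-\tau^{\kappa/2})^2$.

All other labels contribute nonnegatively to (6.1). This proves the claim.

We use the claim twice. First take $t_1=0$, and $K$ so close to $1$ that $\tau<1$. By (6.2) and (6.3), $h\le C\sigma^{-c}$ for some $c>0$ and all large $t$. Thus $h\to0$.

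Now take $K$ large, and then $t_1$ large, so that the right side of (6.3) exceeds $3\nu/4$. Then $h\le C\sigma^{-3\nu/4}$ for large $t$, and
$$\sigma_t=\rho^{-\kappa}\ge(h/2)^{-\kappa}\ge c\,\sigma^{3/2}.$$
So $\sigma$ becomes infinite in finite time, contradicting $T^*=\infty$. This completes the proof of Theorem 1. ∎

## 7. Consequences and scope

**Proof of Corollary 2.**

(a) A periodic function satisfies (M) exactly when it takes both signs.

(b) The function $u(t,x+(\Gamma-\lambda)t)+\lambda$ solves (1.1) with initial momentum $m_0+\lambda$.

(c) The hypothesis says $u_-(x)>0>u_+(x)$ at $t=0$. By (1.2), this implies (M).

(d) Integration by parts gives $\int e^{\pm x}m_0=0$, so $m_0$ takes both signs. If (M) failed, we would have $\sinh(x-x_0)\,m_0(x)\ge0$ for some finite $x_0$ and all $x$. This function has integral zero, so $m_0\equiv0$, a contradiction. ∎

**The threshold $b>1$ is sharp.** For $b=1$ we have $\kappa=0$, and the proof of Proposition 3 does not use the sign of $m_0$. So all strong solutions are global.

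**The criterion does not extend to higher nonlinearities.** Consider the equations of [1], where $b=k+1$ and the $H^1$ norm is conserved. For $k=2$, any sign change causes blow‑up [9], so (M) is not necessary.

For odd $k\ge3$, (M) is not sufficient. Take a nonzero odd $m_0\in C_c^\infty(\mathbb R)$ with $m_0\le0$ on $(0,\infty)$. Oddness and this sign persist. For $x>0$,
$$|u(x)|=\int_0^\infty e^{-\max(x,y)}\sinh(\min(x,y))\,|m(y)|\,dy,$$
so $|u_x|\le|u|\coth x$. Also $u^2\le\|u_0\|_{H^1}^2\min(x,1)$. Hence $u^{k-1}u_x$ is uniformly bounded, $\|m\|_\infty$ grows at most exponentially, and the solution is global.

**What is not proved.** We do not treat data whose momentum is merely a distribution, such as general data in $H^s$ with $3/2<s\le5/2$. We also do not claim that $u$ itself stays bounded up to the blow‑up time for general $b$.
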